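\documentclass{amsart}
\usepackage{amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\e}{\mathbf e}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title[Topological rigidity of definable abelian groups]{Topological rigidity of definable abelian groups in arbitrary o-minimal structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that, in an arbitrary o-minimal structure, every definable homotopy equivalence between definably connected, definably compact abelian groups is definably homotopic to a definable homeomorphism. In an o-minimal expansion of an ordered group, each such group is definably homeomorphic to a flat torus, and it is definably homeomorphic to a product of circles if and only if it is affine. There is no restriction on the dimension.
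\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a densely ordered o-minimal structure. We do not assume that $M$ expands a field, or even a group. Definable groups carry the topology of \cite{Pi}. The basic examples are built from \emph{lines}. By a line we mean a locally definable ordered abelian group $L$, with a distinguished element $1>0$, such that $L=\bigcup_{k\in\mathbb N}[-k,k]$ and $[0,1]$ is definably order-isomorphic to a closed interval of $M$. A line is divisible, and it has a unique nondecreasing homomorphism $\rho\colon L\to\R$ with $\rho(1)=1$. The definable group $L/\Z$ is a \emph{circle}. For instance, if $M$ expands an ordered group, each $r>0$ generates a convex subgroup of $M$ which is a line, and its circle is $[0,r)$ with addition modulo $r$. A \emph{flat torus} is a quotient of a product of lines $L_1\times\dots\times L_n$ by a subgroup which $\rho$ maps isomorphically onto a lattice of $\R^n$.

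Throughout, $G$ and $G'$ are definably connected, definably compact, abelian definable groups, and $n=\dim G$. Baro and Berarducci \cite{BB} proved that $G$ is definably homeomorphic to a product of circles when $M$ expands a real closed field and $n\neq4$, and for all $n$ when $M$ is a pure real closed field. Without a field the problem splits into three questions.

\begin{enumerate}
\item Does the definable homotopy type of $G$ determine it, among such groups, up to definable homeomorphism?
\item Is $G$ definably homeomorphic to a flat torus?
\item When is $G$ definably homeomorphic to a product of circles?
\end{enumerate}

Over a field there is only one homotopy type in each dimension \cite{BMO}. Moreover $G$ is then \emph{affine}, that is, definably homeomorphic to a subset of some $M^k$ \cite[Chapter 10, Theorem 1.8]{vdD}. Over an ordered vector space, Eleftheriou and Starchenko \cite{ES} described $G$ as a quotient by a lattice. Eleftheriou \cite{El} studied affine embeddings of such groups and found one which is not affine, hence not a product of circles. For expansions of ordered groups, Eleftheriou and Peterzil \cite{EP} analysed the group structure of $G$ in terms of semi-linear and field-definable groups. In arbitrary o-minimal structures, the fundamental group, torsion and rational cohomology of $G$ were computed in \cite{EMPRT}.

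We answer all three questions. The answer to (1) is positive in every o-minimal structure: \emph{every definable homotopy equivalence $G\to G'$ is definably homotopic to a definable homeomorphism} (Theorem \ref{main}). This is the analogue, for these groups, of the Borel conjecture.

The answer to (2) is positive when $M$ expands an ordered group (Theorem \ref{pure}), and negative in general (Example \ref{notflat}).

As for (3), \emph{if $M$ expands an ordered group, then $G$ is definably homeomorphic to a product of circles if and only if it is affine}. In an arbitrary o-minimal structure an affine $G$ is definably homeomorphic to the quotient of a product of circles by a finite subgroup. Theorem \ref{affine} gives the exact criterion, and Example \ref{finite} shows that the finite subgroup is needed. The theorem of \cite{BB} and its missing case $n=4$ follow (Corollary \ref{field}).

The proof in \cite{BB} rests on triangulation, the o-minimal Hauptvermutung and the classification of homotopy tori. We use none of these. Besides basic o-minimality \cite{vdD} and the elementary theory of definable groups \cite{Pi}, we need three facts.

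\begin{fact}[{\cite[Theorems 1 and 3]{EPR}}]\label{epr}
Every interpretable group is definably isomorphic to a definable group. Every definable group admits a definable injection into a product $J_1\times\dots\times J_k$ of definable group-intervals of $M$.
\end{fact}

A group-interval is an open interval with a definable partial ordered group operation. Its closed subintervals are unit intervals of lines (compare \cite[\S3]{EPR}). Definable choice holds in products of group-intervals, so closed and bounded sets there have the usual properties \cite[Chapter 6]{vdD}. If $M$ expands an ordered group we take $J_i=M$.

\begin{fact}[{\cite{BOPP}, \cite[Theorems 1.1 and 1.3]{EMPRT}}]\label{lie}
Let $M$ be sufficiently saturated. Then $G[k]\cong(\Z/k\Z)^n$ for all $k>0$, and $G/G^{00}$ with the logic topology is a compact Lie group of dimension $n$.
\end{fact}

\begin{fact}[Invariance of domain, \cite{Jo}]\label{iod}
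A continuous injective definable function from an open subset of $M^n$ to $M^n$ is open.
\end{fact}

In Section 2 we construct coordinates on the universal cover of $G$. Section 3 answers (1) for flat tori, and Section 4 answers (2) by moving the lattice in the universal cover. Sections 5 and 6 treat (1) in general and (3).

\section{Coordinates on the universal cover}

Our conclusions are witnessed by first-order conditions on finitely many parameters, so we may assume that $M$ is sufficiently saturated. A \emph{map} is a continuous function which is definable on each definable subset of its domain. A \emph{homeomorphism} is a map whose inverse is a map. As in \cite{EMPRT}, homotopies are parametrized by finite concatenations of closed intervals of $M$. Unless otherwise stated, an \emph{interval} is a closed bounded interval in a line, and a \emph{box} is a product of intervals.

Write $I\preceq J$ if the interval $I$ is homeomorphic to a subinterval of $J$. In this notation a line stands for its unit interval. By translation, two intervals which are $\preceq$ a third are comparable. We also have:
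\begin{equation}\label{length}
\parbox{0.85\textwidth}{if there is a finite-to-one definable function $I\to I_1\times\dots\times I_k$, then $I\preceq I_i$ for some $i$.}
\end{equation}
Indeed, by the monotonicity theorem some coordinate is continuous and injective on a subinterval of length $|I|/m$ for some integer $m$, and this subinterval is homeomorphic to $I$. In particular $I\preceq J$ whenever $I$ lies in the image of a map defined on $J$.

Call $I$ \emph{short} if $I\preceq J$ for every nontrivial subinterval $J$ of $I$. Two lines are \emph{linked} if they contain homeomorphic nontrivial intervals; this is an equivalence relation. If $L$ is short and linked to $L'$, then $L\preceq L'$.

A map $\alpha$ from a line to a group is \emph{periodic} if $\alpha(t+1)=\alpha(t)+\alpha(1)$ for all $t$. A map defined on a nontrivial interval has a \emph{periodic extension}: regard the interval as the unit interval of a line, translate so that $\alpha(0)=0$, and repeat. If $L\preceq L'$, we obtain in this way a strictly increasing periodic map $L\to L'$. We also obtain a \emph{staircase}, meaning a nondecreasing periodic map $\theta\colon L'\to L$ with $\theta(1)=1$.

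By Fact \ref{lie}, $G$ is divisible, hence so is $G^{00}$, and $G/G^{00}\cong\R^n/\Z^n$. Counting torsion shows that $G^{00}$ is torsion-free. Having bounded index, it is open in $G$. Let $\pi\colon G\to\R^n/\Z^n$ be the quotient homomorphism and put
\[
U=\{(g,v)\in G\times\R^n:\pi(g)=v+\Z^n\},
\]
with projections $p\colon U\to G$ and $\rho\colon U\to\R^n$. Cover $G$ by finitely many definable open sets with small images under $\pi$. Their lifts make $U$ a locally definable group and $p$ a covering. From the definition of the logic topology we get:
\begin{itemize}
\item $U$ is a $\Q$-vector space and $\rho$ is locally constant;
\item $\rho(X)$ is compact for every definable $X\subseteq U$;
\item if $K\subseteq O\subseteq\R^n$ with $K$ compact and $O$ open, then $\rho^{-1}(K)\subseteq X\subseteq\rho^{-1}(O)$ for some definable $X$.
\end{itemize}
A \emph{lattice} in $U$ is a subgroup $\Gamma$ which $\rho$ maps isomorphically onto a lattice of $\R^n$. Then $U=D+\Gamma$ for some definable $D$. The kernel $\Lambda$ of $p$ is a lattice. We write $U',\Lambda'$ for the corresponding objects of $G'$. An \emph{arc} is a map $\alpha$ from an interval to $U$, and its \emph{chords} are the elements $\alpha(t)-\alpha(s)$ with $s\le t$.

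\begin{lemma}\label{lift}
A map from a finite product of lines and closed intervals of $M$ to $G$ lifts to $U$, uniquely up to $\Lambda$. Any two points of $U$ are joined by a finite concatenation of arcs. If $G=\prod L_i/\Gamma$ is flat, then $(U,\Lambda)\cong(\prod L_i,\Gamma)$.
\end{lemma}

\begin{proof}
The first assertion follows by the usual path lifting, one factor at a time. By o-minimality, the paths in a definable family split into a bounded number of pieces each lying in one set of the above cover, so the lifts are definable.

By Fact \ref{epr}, $G$ is a finite union of continuous images of cells in $\prod J_i$, and such cells are connected by concatenations of paths parametrized by intervals of the $J_i$. So the path component of $0$ has finite index in the divisible group $G$, and equals $G$. The quotient of $U$ by the path component of $0$ is therefore finitely generated and divisible, hence trivial.

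In the flat case the lift $\prod L_i\to U$ fixing $0$ is a homomorphism, by uniqueness. Its cokernel is finitely generated and divisible, so it is onto. It thus maps $\Gamma\cong\Z^n$ onto $\Lambda\cong\Z^n$, and is an isomorphism.
\end{proof}

In the flat case the two meanings of $\rho$ agree up to a linear change of coordinates, since a bounded homomorphism to $\R^n$ is zero.

Let $|\cdot|$ be the $\ell^1$-norm of $\R^n$, and let $C_i$ be the closed convex cone defined by $\sum_{j\ne i}|v_j|\le v_i/2$. By the triangle inequality,
\begin{equation}\label{cones}
|w_1|+\dots+|w_n|\le3\,|w_1+\dots+w_n|\qquad\text{whenever } w_i\in C_i\cup-C_i .
\end{equation}

\begin{theorem}\label{frame}
There are lines $L_1,\dots,L_n$ and periodic maps $\alpha_i\colon L_i\to U$ such that:
\begin{enumerate}
\item[(a)] $\Phi(t)=\alpha_1(t_1)+\dots+\alpha_n(t_n)$ is a homeomorphism $\prod L_i\to U$;
\item[(b)] in suitable linear coordinates on $\R^n$, $\rho$ sends the chords of $\alpha_i$ into $C_i$;
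\item[(c)] for each $i$, either $\alpha_i$ is a homomorphism or $L_i$ is short.
\end{enumerate}
If $M$ expands an ordered group, the $L_i$ can be taken to be convex subgroups of $M$.
\end{theorem}

We call $(\alpha_1,\dots,\alpha_n)$ a \emph{frame}. The proof needs three lemmas. Given $\alpha$ and $s\le t$ in its domain, let $Z(s,t)$ be the set of all sums
\[
\sum_{j=1}^m\bigl(\alpha(t_j)-\alpha(s_j)\bigr),\qquad s\le s_1\le t_1\le\dots\le s_m\le t_m\le t,\quad m\in\mathbb N.
\]
The first lemma is an analogue of the bounds on the number of switchings in the bang-bang principle of control theory.

\begin{lemma}\label{zonoid}
Let $\alpha\colon[a,b]\to U$ be an arc.
\begin{enumerate}
\item There is $N$ such that, for all $s\le t$, each element of $Z(s,t)$ is a sum as above with $m\le N$.
\item For each linear form $\ell$ on $\R^n$, $[a,b]$ splits into finitely many intervals on which $\ell\rho\alpha$ is weakly monotone.
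\end{enumerate}
\end{lemma}

\begin{proof}
(1) Consider the map $(r_0,\dots,r_n)\mapsto\sum\alpha(r_i)$ on $(a,b)^{n+1}$. Let $E$ be the set of points which are local minima of the lexicographic order on their fibre. A one-dimensional cell has no local lexicographic minimum, so $E$ meets each fibre in a finite set. Hence $\dim E\le n$. By uniform finiteness and induction on the number of coordinates, there is $N_0$ such that $E$ contains no product of $n+1$ sets of size $N_0$.

Let $z\in Z(s,t)$, and take $m$ minimal for $z$. Then every representation of $z$ with $m$ terms has $s_1<t_1<\dots<s_m<t_m$. These representations form a closed bounded definable set, so there is a lexicographically least one. In it $t_1,\dots,t_{m-1}$ can be perturbed without violating the inequalities. Therefore every increasing $(n+1)$-tuple taken from them lies in $E$, and $m\le(n+1)N_0$.

(2) By (1), $Z(a,b)$ is definable, so $\ell\rho$ attains a maximum on it, say at $\sum(\alpha(t_j)-\alpha(s_j))$. Then $\ell\rho\alpha$ is nondecreasing on each $[s_j,t_j]$ and nonincreasing on each complementary interval. Otherwise, deleting or inserting a chord would increase the value.
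\end{proof}

Say that $\alpha$ is \emph{straight} if $\alpha(t)-\alpha(s)$ depends only on $t-s$. The periodic extension of a straight arc is a homomorphism. The next lemma is a version of the short/long dichotomy of semi-bounded geometry \cite{Pe,EP}.

\begin{lemma}\label{dichotomy}
For every arc $\alpha$ there is a finite set such that, if a nontrivial subinterval $I$ of the domain avoids this set, then $\alpha|I$ is straight or $I$ is short.
\end{lemma}

\begin{proof}
Let $A$ be the definable set of interior points near which $\alpha$ is straight. Let $I$ avoid the boundary of $A$ and the endpoints of the domain, and put $\Delta(s,t)=\alpha(s+t)-\alpha(s)$.

If $I\subseteq A$, the germ of $\Delta(s,\cdot)$ at $0$ is locally constant in $s$, hence constant on $I$. So each $\Delta(\cdot,t)$ is locally constant where $s,s+t\in I$, and $\alpha|I$ is straight.

Otherwise a neighbourhood of $I$ misses $A$. Consider the pairs $(s,t)$, with $s$ interior to $I$ and $t>0$ small, such that $\Delta(\cdot,t)$ is constant near $s$. If they contained an open box, then
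\[
\alpha(s+t+h)-\alpha(s+t)=\Delta(s,t+h)-\Delta(s,t)
\]
would be independent of $s$ there, giving $s+t\in A$. So these pairs form a set of dimension at most one, and they involve only finitely many $t$. For the other small $t$ the map $\Delta(\cdot,t)$ is finite-to-one on $I$. Letting $t\to0$, we get finite-to-one maps from $I$ into every neighbourhood of $0$.

The injection of Fact \ref{epr} is continuous near some point of $G$. Translating to that point and using \eqref{length}, we find $i$ such that $I\preceq J$ for arbitrarily small intervals $J\subseteq J_i$. By translation this holds for every nontrivial $J\subseteq J_i$. Each nontrivial subinterval of $I$ is homeomorphic to such a $J$, so $I$ is short.
\end{proof}

The third lemma is a form of the strong Erd\H os--Hajnal property (compare \cite{Ba}).

\begin{lemma}\label{grid}
For $i=1,\dots,n$ let $\mathcal I_i$ be a family of nontrivial intervals, each containing two disjoint members of $\mathcal I_i$. Call a box $\prod I_i$ \emph{large} if $I_i\in\mathcal I_i$ for all $i$. If $E$ is a definable subset of a large box, then some large sub-box is contained in $E$ or disjoint from $E$.
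\end{lemma}

\begin{proof}
For $n=1$, choose a member avoiding the boundary of $E$. For $n>1$, take a cell decomposition compatible with $E$. Refine it so that, on each open cell of the base, each of the functions $h$ bounding the cells is, in each variable, everywhere locally increasing, everywhere locally decreasing, or everywhere locally constant. By induction we may shrink $I_1\times\dots\times I_{n-1}$ into one cell, which is open.

Given $h$, choose large sub-boxes $B^-,B^+$ of the base with $\max h(B^-)\le\min h(B^+)$, and members $I^-<I^+$ of $\mathcal I_n$ inside $I_n$. The graph of $h$ cannot meet both $B^-\times I^+$ and $B^+\times I^-$. Repeating for each $h$, we get a large box which misses all the graphs, and so lies in one cell.
\end{proof}

\begin{proof}[Proof of Theorem \ref{frame}]
The \emph{displacement} of an arc $\alpha\colon[a,b]\to U$ is $d=\rho(\alpha(b)-\alpha(a))$. Call the arc, or its domain, \emph{visible} if $d\neq0$.

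\emph{Step 1: the cones.} Call a unit vector $v$ a \emph{direction} if every closed convex cone with $v$ in its interior contains the $\rho$-images of all chords of some visible arc. We claim that the directions span $\R^n$.

Let $\ell\ne0$ be a linear form. By Lemmas \ref{lift} and \ref{zonoid}(2) there is an arc $\alpha$ with $\ell(d)>0$ such that all coordinates of $\rho\alpha$ are monotone. Put $\delta=\ell(d)/|d|$. Both $\ell(d)$ and $|d|$ are additive under subdivision. So every subdivision has a visible piece whose displacement $d'$ satisfies $\ell(d')\ge\delta|d'|$. Now take finitely many linear forms whose kernels cut $\R^n$ into cones of aperture at most $1/m$, and subdivide so that all of them are monotone on each piece. The chords of each piece are then sent into one cone. As $m\to\infty$, any limit point $v$ of the vectors $d'/|d'|$ is a direction with $\ell(v)\ge\delta$. This proves the claim.

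Take a basis of directions as the standard basis. We get visible arcs $\alpha_i\colon I_i\to U$ satisfying (b). The $i$-th coordinate of $\rho\alpha_i$ is nondecreasing. Its image is a real interval, since a gap would give a proper nonempty definable clopen subset of $I_i$. Hence each visible subinterval of $I_i$ contains two disjoint visible subintervals. It also contains a visible subinterval consisting of \emph{deep} points, meaning points at which $\rho\alpha_i$ differs from its values at the two endpoints. By Lemma \ref{dichotomy} we may assume that each $\alpha_i$ is straight or has short domain. This property passes to subarcs.

\emph{Step 2: injectivity on a box.} Let $\Phi=\sum\alpha_i$ on $\prod I_i$, and let $E$ be the set of lexicographic minima of its fibres. By Lemma \ref{grid} some product $B$ of visible subintervals is contained in $E$ or disjoint from $E$. Take a point whose coordinates are deep in the sides of $B$. By \eqref{cones} its whole fibre lies in $B$, so $B$ meets $E$. Thus $B\subseteq E$, and after shrinking the $I_i$ we may assume that $\Phi$ is injective.

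\emph{Step 3: periodic extension.} Suppose that $\alpha_1,\dots,\alpha_{k-1}$ have been replaced by periodic extensions of visible subarcs, that $\alpha_k,\dots,\alpha_n$ are visible arcs, and that their sum $\Phi$ is injective. We make the same replacement for $\alpha=\alpha_k$.

Write $\Phi(y,u)=\psi(y)+\alpha(u)$, where $y$ collects the other variables. Translate $\alpha$ so that $\alpha(u_*)=0$ at a deep point $u_*$. Let $\Omega$ be the interior of the domain of $\Phi$. By Fact \ref{iod}, $\Phi(\Omega)$ is open, and the function $\tau(\Phi(y,u))=u$ is continuous on it. Put
\[
P(y,u,u')=\psi(y)+\alpha(u)-\alpha(u').
\]
We claim that, for $(y_0,u_0)\in\Omega$ and $(y,u,u')$ near $(y_0,u_0,u_0)$,
\begin{equation}\label{sign}
\tau(P)<u_*\ \text{ if } u'>u,\qquad \tau(P)>u_*\ \text{ if } u'<u.
\end{equation}
Here $\tau(P)$ is defined because $P$ is near $\Phi(y_0,u_*)$. If $\tau(P)=u_*$, then $\Phi(y,u)=\Phi(y',u')$ for some $y'$, so $u=u'$. Hence, in a small box around $(y_0,u_0,u_0)$, the position of $\tau(P)$ relative to $u_*$ is constant on each of the connected sets $u'>u$ and $u'<u$. These two positions depend definably and locally constantly on $(y_0,u_0)$, so they are constant on $\Omega$. For $u_0=u'=u_*$ we have $\tau(P)=u$, which gives \eqref{sign}.

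Let $\beta$ be the periodic extension of the restriction of $\alpha$ to a visible interval in the interior of $I_k$. For $j>k$ restrict the $j$-th variable to a visible interval of deep points. We show that $\psi+\beta$ is injective on this domain.

If not, then $\psi(y)+\beta(r)=\psi(y')+\beta(r')=x$ with $r<r'$. By \eqref{cones}, $\rho\beta$ is constant on $[r,r']$. So the arc $w(s)=x-\beta(s)$ joins $\psi(y)$ to $\psi(y')$ inside one fibre of $\rho$. By \eqref{cones} again, the preimage of this fibre under $\Phi$ lies in $\Omega$, and also in a closed box of the domain. Hence $w^{-1}(\Phi(\Omega))$ is definable, open and closed, so it is all of $[r,r']$.

Suppose $\tau w(s_0)=u_*$, say $w(s_0)=\psi(y'')$. For $s$ close to $s_0$ on either side, $w(s)$ has the form $P(y'',u,u')$ with $u'-u=s-s_0$. By \eqref{sign}, $\tau w$ is above $u_*$ just before $s_0$ and below $u_*$ just after it. So there are finitely many such $s_0$, and by the intermediate value theorem there is at most one. But $r$ and $r'$ are two of them, a contradiction.

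\emph{Step 4.} After $n$ replacements we have periodic maps satisfying (b) and (c), with $\Phi$ injective. By Fact \ref{iod}, $\Phi$ is open. By \eqref{cones}, the preimage of a definable set lies in a box. So the image of $\Phi$ is also closed, and meets definable sets in definable sets. By Lemma \ref{lift} it is $U$, which gives (a). If $M$ expands an ordered group, we use throughout only arcs parametrized by intervals of that group.
\end{proof}

\begin{remark}\label{homotopy}
By Lemma \ref{lift} and Theorem \ref{frame}, a map $G\to G'$ lifts to a map $U\to U'$ and induces a homomorphism $\Lambda\to\Lambda'$. Homotopies lift too, so homotopic maps induce the same homomorphism. Conversely, two maps inducing the same homomorphism differ by the projection of a map $G\to U'$. They are then homotopic, since a box can be contracted one coordinate at a time.

Thus question (1), in its strong form, becomes the following. Identify $\Lambda$ with $\Lambda'$ by an isomorphism, and suppose that there are $\Lambda$-equivariant maps $f\colon U\to U'$ and $g\colon U'\to U$. We must find a $\Lambda$-equivariant homeomorphism $U\to U'$.
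\end{remark}

\section{Flat case}

In this section $G$ and $G'$ are flat tori, with $U=\prod L_i$ and $U'=\prod L'_i$.

\begin{theorem}\label{flat}
Every homotopy equivalence $G\to G'$ is homotopic to a homeomorphism. If one exists, then $L_i\preceq L'_i\preceq L_i$ for all $i$, after renumbering.
\end{theorem}

\begin{proof}
Let $f,g$ be as in Remark \ref{homotopy}. We exchange the factors of $U$ for those of $U'$ one at a time. Suppose that the first $k-1$ factors already coincide, together with the action of $\Lambda$ on them.

Let $A$ be the real matrix carrying the lattice $\rho(\Lambda)$ to $\rho(\Lambda')$ according to our identification, and let $B=A^{-1}$. The functions $\rho f-A\rho$ and $\rho g-B\rho$ are $\Lambda$-invariant, hence bounded. If $A_{ki}\ne0$, then $f_k$ is unbounded on the $i$-th axis, so $L'_k\preceq L_i$. Likewise $B_{ik}\ne0$ implies $L_i\preceq L'_k$.

The first $k-1$ rows of $A$ and $B$ are those of the identity matrix, and $\sum_iA_{ki}B_{ik}=1$. So $A_{ki}B_{ik}\ne0$ for some $i\ge k$. After renumbering, and reflecting a factor if necessary, we have $A_{kk}>0$ and $L_k\preceq L'_k\preceq L_k$.

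Choose a strictly increasing periodic map $\theta\colon L_k\to L'_k$. Dividing it by an integer, we may assume $\rho\theta(1)<A_{kk}$. Write $s\e_k$ for the point $s$ of the $k$-th axis, and put
\[
h_k(x)=\max_{s\ge0}\bigl(f_k(x-s\e_k)+\theta(s)\bigr).
\]
There is an integer $m$, independent of $x$, such that all $s\ge m$ give a smaller value than $s=0$. So $h_k$ is a map, and $\rho h_k-\rho f_k$ is bounded. It is equivariant because $f_k$ is. It is strictly increasing in $x_k$: if $s$ attains the maximum at $x$ and $t>0$, then
\[
h_k(x+t\e_k)\ge f_k(x-s\e_k)+\theta(s+t)>h_k(x).
\]
Since $A_{kk}>0$, it follows that
\[
x\mapsto(x_1,\dots,x_{k-1},h_k(x),x_{k+1},\dots,x_n)
\]
is an equivariant homeomorphism onto the product in which $L_k$ and its action are replaced by $L'_k$ and its action. The group $\Lambda$ is again a lattice there. We transport $f$ and $g$ and continue. After $n$ steps we reach $U'$.
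\end{proof}

\section{Pure case}

Call $G$ \emph{pure} if it has a frame whose lines are pairwise linked. This always holds when $M$ expands an ordered group.

\begin{theorem}\label{pure}
If $G$ is pure, it is definably homeomorphic to a flat torus with pairwise linked lines. In particular, if $M$ expands an ordered group, then $G$ is definably homeomorphic to a flat torus definable in $(M,<,+)$, whose lines are convex subgroups of $M$.
\end{theorem}

We need two lemmas. The first produces equivariant functions, by a variant of McShane's extension formula \cite{Mc}. The second uses them to move a lattice.

\begin{lemma}\label{function}
Let $\Gamma$ be a lattice in $U$, $\Gamma_0$ a direct summand, and $\varphi\colon\Gamma\to\Z$ a homomorphism vanishing on $\Gamma_0$. Let $L$ be a line and $\omega\colon U\to L$ a $\Gamma_0$-invariant map such that
\[
\rho\omega(x)\ge\delta\operatorname{dist}(\rho x,\operatorname{span}\rho\Gamma_0)-K
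\]
for some real $\delta>0$ and $K$. Then there is a map $b\colon U\to L$ with $b(x+\gamma)=b(x)+\varphi(\gamma)$ for all $\gamma\in\Gamma$.
\end{lemma}

\begin{proof}
Put $b(x)=\min_{\gamma\in\Gamma/\Gamma_0}\bigl(\varphi(\gamma)+m\,\omega(x-\gamma)\bigr)$. If the integer $m$ is large, then for $x$ in a definable set only finitely many classes $\gamma$ can give a value below that for $\gamma=0$. So $b$ is a map. Equivariance is immediate.
\end{proof}

\begin{lemma}\label{move}
Let $\Gamma$ be a lattice in $U$ and $\varphi\colon\Gamma\to\Z$ a homomorphism, and let $\ell$ be the linear form with $\ell\rho=\varphi$ on $\Gamma$. Let $b\colon U\to L$ be a map with $b(x+\gamma)=b(x)+\varphi(\gamma)$. Let $\alpha\colon L\to U$ be a periodic map with $|\ell\rho(z)|\le1/4$ for all $z\in Z(0,1)$. Then there is a homeomorphism $h$ of $U$ such that
\[
h(x+\gamma)=h(x)+\gamma+\varphi(\gamma)\alpha(1)\qquad(\gamma\in\Gamma).
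\]
\end{lemma}

\begin{proof}
For $x\in U$ and $t\in L$ put
\[
H(x,t)=\min\{2b(x+z)-s-t:\ s\le t,\ z\in Z(s,t)\}.
\]
We first check that this defines a map. The $\Gamma$-invariant function $|\rho b-\ell\rho|$ is bounded, say by $K$. Each $z\in Z(s,t)$ is a sum of at most $\rho(t-s)+2$ elements of $Z(0,1)$. So the value at $(s,z)$ minus the value at $(t,0)$ has $\rho$-image at least $\rho(t-s)/2-4K-1$. We may therefore restrict to $t-s\le m$ for a fixed integer $m$. By periodicity and Lemma \ref{zonoid}(1), we may also fix the number of chords in $z$. Using the differences $t-s$, $t-s_j$, $t-t_j$ as parameters, $H$ becomes the minimum of a map over a fixed closed bounded set. Hence $H$ is a map.

Clearly $H(x+\gamma,t+\varphi(\gamma))=H(x,t)$. Since $Z(s,t)+Z(t,t')\subseteq Z(s,t')$, we also have
\[
H(x-w,t')\le H(x,t)-(t'-t)\qquad\text{for } t\le t',\ w\in Z(t,t').
\]
Apply this with $w=0$ and with $w=\alpha(t')-\alpha(t)$. We see that both $t\mapsto H(x,t)$ and $t\mapsto H(y-\alpha(t),t)$ decrease at rate at least $1$. They therefore have unique zeros $c(x)$ and $c'(y)$, and $c,c'$ are maps. It follows that $h(x)=x+\alpha(c(x))$ has the inverse $y\mapsto y-\alpha(c'(y))$. Finally $c(x+\gamma)=c(x)+\varphi(\gamma)$, which gives the required identity.
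\end{proof}

\begin{proof}[Proof of Theorem \ref{pure}]
Fix a frame with linked lines and put $a_i=\alpha_i(1)$. The vectors $\rho a_i$ form a basis of $\R^n$, and
\begin{equation}\label{bounded}
\rho\Phi(t)-\textstyle\sum_i\rho(t_i)\rho(a_i)\quad\text{is bounded.}
\end{equation}
Let $L$ be a short line linked to the $L_i$. There are staircases $\theta_i\colon L_i\to L$, and $\omega(\Phi(t))=\sum\theta_i(|t_i|)$ satisfies the hypothesis of Lemma \ref{function} with $\Gamma_0=0$. So for such $L$ the map $b$ required in Lemma \ref{move} always exists.

Let $\lambda_1,\dots,\lambda_n$ be a basis of $\Lambda$ and let $\varepsilon>0$ be a small real number. Choose $\mu_k\in\sum\Q a_i$ with $|\rho(\mu_k-\lambda_k)|<\varepsilon$, and write
\[
\mu_k-\lambda_k=\sum_i\alpha_i(t_{ki}).
\]
By \eqref{cones}, $\sum_i|\rho\alpha_i(t_{ki})|\le3\varepsilon$. Let $S$ be the set of $i$ for which $\alpha_i$ is not a homomorphism.

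For each pair $(k,i)$ with $i\in S$ and $t_{ki}\ne0$ in turn, we add $\alpha_i(t_{ki})$ to the $k$-th basis vector. To do this, apply Lemma \ref{move} to the current lattice, with $\varphi$ its $k$-th coordinate function. For $\alpha$ take the periodic extension of the part of $\alpha_i$ running from $0$ to $t_{ki}$; its line is short by Theorem \ref{frame}(c).

We check the bound in that lemma. If $z\in Z(0,1)$, then $\rho z$ and $\rho(\alpha(1)-z)$ lie both in $C_i$ or both in $-C_i$. So $|\rho z|\le\frac32|\rho\alpha(1)|\le5\varepsilon$. The $\rho$-image of each current basis vector stays within $3\varepsilon$ of the original one. For small $\varepsilon$ these vectors therefore remain bases, the norms of the forms $\ell$ are bounded independently of $\varepsilon$, and the bound holds at every step.

We obtain a homeomorphism of $U$ conjugating translation by $\lambda_k$ to translation by
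\[
\nu_k=\mu_k-\sum_{i\notin S}\alpha_i(t_{ki}).
\]
Choose $N>0$ with $N\mu_k\in\sum\Z a_i$ for all $k$. Then $N\nu_k=\Phi(\tau_k)$, where $\tau_{ki}\in\Z$ for $i\in S$. Since the remaining $\alpha_i$ are homomorphisms, $\Phi(t+\tau_k)=\Phi(t)+N\nu_k$ for all $t$. Multiplication by $N$ is a homeomorphism of $U$ by Fact \ref{iod}. So $x\mapsto\Phi^{-1}(Nx)$ conjugates translation by $\nu_k$ to translation by $\tau_k$ in $\prod L_i$. By \eqref{bounded} the $\tau_k$ generate a lattice, and $G$ is homeomorphic to the corresponding flat torus.
\end{proof}

\section{General o-minimal case}

In this section there is no assumption on $M$, $G$ or $G'$ beyond the standing ones.

\begin{theorem}\label{main}
Every definable homotopy equivalence $G\to G'$ is definably homotopic to a definable homeomorphism.
\end{theorem}

For pure groups this follows from Theorems \ref{flat} and \ref{pure}. We reduce to that case.

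Let $c$ be an equivalence class of linked lines. By the monotonicity theorem, a map from an interval of class $c$ to a line of another class is constant. Hence $U_c=\Phi\bigl(\prod_{L_i\in c}L_i\bigr)$ is the set of points reached from $0$ by concatenating arcs of class $c$. So $U_c$ is a subgroup, and $U=\bigoplus_cU_c$ algebraically and topologically. We write $x=\sum x_c$.

Call a subgroup $N\le U_c$ \emph{admissible} if it contains $\lambda_c$ for all $\lambda\in\Lambda$ and meets every definable set in a definable set.

\begin{lemma}\label{quotient}
There is a least admissible subgroup of $U_c$. If $N$ is admissible, then $Q=U_c/N$ is a pure, definably connected, definably compact group. If $q\colon U_c\to Q$ is the quotient map and $p_Q\colon\widetilde Q\to Q$ the universal cover, there is a map $\sigma\colon\widetilde Q\to U_c$ with $q\sigma=p_Q$.
\end{lemma}

\begin{proof}
Let $W$ be the sum of the other components of $U$, and let $D$ be the image under $\Phi$ of a box large enough that $p(D)=G$. Since $N+W$ contains $\Lambda$, the group $p(N+W)=p((N+W)\cap D)$ is definable and determines $N$. The first assertion follows from the descending chain condition on definable subgroups. Moreover $Q\cong G/p(N+W)$ is definable, definably connected and definably compact, and it is the image of the projection $D_c$ of $D$ to $U_c$.

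Let $\beta_j\colon K_j\to\widetilde Q$ be a frame. By definable choice, $p_Q\beta_j|[0,1]$ lifts to a definable function into $D_c$. This function is piecewise continuous and has one-sided limits, and its jumps lie in $N$. Subtracting the jumps and extending periodically, we get a map $\hat\beta_j\colon K_j\to U_c$ with $q\hat\beta_j=p_Q\beta_j$. It is not constant, so $K_j\in c$. Thus $Q$ is pure, and we put $\sigma(\sum\beta_j(t_j))=\sum\hat\beta_j(t_j)$.
\end{proof}

In particular $q$ has continuous definable sections over the members of a finite open cover of $Q$. So $N$-invariant maps on $U_c$ descend to maps on $Q$.

\begin{proof}[Proof of Theorem \ref{main}]
Let $f,g$ be as in Remark \ref{homotopy}, translated so that they fix $0$. Since $f$ takes arcs of class $c$ to arcs of class $c$, we have $f(x+u)-f(x)\in U'_c$ for $u\in U_c$. Hence $f$ is the product of its restrictions $U_c\to U'_c$, and the same holds for $g$. It suffices to find an equivariant homeomorphism $U_c\to U'_c$ for each $c$, where $\Lambda$ acts through its $c$-components.

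Let $N\le U_c$ and $N'\le U'_c$ be the least admissible subgroups. The group
\[
\{u\in U_c: f(x+u)=f(x)+f(u)\text{ for all }x\in U_c\}
\]
is admissible, since by equivariance it is enough to test $x\in D_c$. So it contains $N$. The same applies to $g$ and $N'$. Next, $\{u\in N:f(u)\in N'\}$ is admissible, so $f(N)\subseteq N'$. Then $\{u\in N:gf(u)=u\}$ is admissible, so it equals $N$. By symmetry, $f$ and $g$ restrict to inverse isomorphisms between $N$ and $N'$.

Consequently they induce maps $\bar f,\bar g$ between $Q=U_c/N$ and $Q'=U'_c/N'$. The map $gf-\mathrm{id}$ is $N$-invariant, so $\bar g\bar f=\mathrm{id}+q\eta$ for some map $\eta\colon Q\to U_c$. Contracting a box which contains the image of $\eta$, we see that $\bar g\bar f$ is homotopic to the identity. The same holds for $\bar f\bar g$.

By Lemma \ref{quotient} and the pure case, $\bar f$ is homotopic to a homeomorphism $\bar h$. By Remark \ref{homotopy}, $\bar h=\bar f+p_{Q'}\zeta$ for some map $\zeta\colon Q\to\widetilde{Q'}$. With $\sigma'$ as in Lemma \ref{quotient}, put
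\[
h=f+\sigma'\zeta q\colon U_c\to U'_c.
\]
This map covers $\bar h$, and $h(x+u)=h(x)+f(u)$ for $u\in N$. So it is equivariant and bijective. Its inverse sends $y$ to $x+g(y-h(x))$, where $x$ is any point with $q(x)=\bar h^{-1}q'(y)$. Choosing $x$ by local sections of $q$ shows that the inverse is a map.
\end{proof}

\section{Affine case}

We now answer question (3). Circles are called linked if their lines are.

\begin{theorem}\label{affine}
\begin{enumerate}
\item $G$ is affine if and only if it is definably homeomorphic to a finite product of groups $T/F$, where $T$ is a product of pairwise linked circles and $F\le T$ is finite.
\item If $M$ expands an ordered group, then $G$ is affine if and only if it is definably homeomorphic to a product of circles $[0,r_1)\times\dots\times[0,r_n)$. The intervals $[0,r_i]$ are determined by $G$ up to order and definable homeomorphism.
\end{enumerate}
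\end{theorem}

If $U=\prod L_i$ and $L$ is a line, let
\[
U_L=\{x\in U:[0,|x_i|]\preceq L\text{ for all }i\},\qquad\Lambda_L=\Lambda\cap U_L.
\]
Then $U_L$ is a divisible subgroup, consisting of the points joined to $0$ by an arc parametrized by the unit interval of $L$. Its image $\rho(U_L)$ is the subspace spanned by the unit vectors $\e_i$ with $L_i\preceq L$. We need:

\begin{lemma}\label{full}
If $G$ is an affine flat torus, then $\rho(\Lambda_L)$ spans $\rho(U_L)$ for every line $L$.
\end{lemma}

\begin{proof}
Let $\iota\colon G\to M^k$ be an embedding and $D$ a box with $p(D)=G$. For a product $B$ of $k$ closed intervals of $M$, put $X_B=\{x\in D:\iota p(x)\in B\}$. The number of definably connected components of $X_B$ has a bound $N$ independent of $B$.

Given finitely many points of $U_L$, take an arc $\gamma$ through them parametrized by $[0,1]\subseteq L$. Let $B$ be the product of the images of the coordinates of $\iota p\gamma$. Then $X_B$ admits a finite-to-one definable function to $[0,1]^k$. By definable choice and \eqref{length}, every interval contained in a coordinate projection of $X_B$ is $\preceq L$. So each component of $X_B$ lies in one coset of $U_L$.

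It follows that $(U_L+\Lambda)\cap D$ meets at most $N$ cosets of $U_L$. Each $x\in U_L$ lies in $D+\lambda$ for some $\lambda\in\Lambda$, and the $\lambda$ which occur thus lie in at most $N$ cosets of $\Lambda_L$. Hence $\rho(U_L)$ is within bounded distance of $\rho(\Lambda_L)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{affine}]
A circle is homeomorphic to the boundary of a square in $M^2$, so products of circles are affine. Let $T=\prod_{i\le d}L_i/\Z$ with linked lines, and let $F\le T[N]$. Choose a line $L$ with $L\preceq L_i$ for all $i$, and staircases $\theta_i\colon L_i\to L$. The maps $t\mapsto\theta_i(Nt)/N$ induce a $T[N]$-equivariant map $T\to(L/\Z)^d$. This gives an injective map
\[
T/F\longrightarrow T/T[N]\times(L/\Z)^d/F.
\]
Both factors on the right are isomorphic to products of circles, the second by a rational matrix. So $T/F$ is affine.

Conversely, let $\iota\colon G\to M^k$ be an embedding.

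\emph{Reduction to the flat case.} Let $\lambda\in\Lambda$. The point $p(\lambda_c)=p(\lambda_c-\lambda)$ is joined to $0$ by arcs of class $c$, and also by arcs of the other classes. Suppose that a coordinate of $\iota$ differs at these two points. The interval of $M$ between the two values is then covered by finitely many images of intervals of class $c$, and also by finitely many images of intervals of other classes. Two of these images overlap in a nontrivial interval, which links $c$ to another class. This is impossible, so $\lambda_c\in\Lambda$.

Hence $G$ is the product of the groups $U_c/(\Lambda\cap U_c)$. These are affine, and pure by Lemma \ref{quotient}. Treating them separately and using Theorem \ref{pure}, we may assume that $G$ is flat, with $U=\prod L_i$ and linked lines.

By Lemma \ref{full} there are linearly independent elements $\lambda_i\in\Lambda_{L_i}$, $i=1,\dots,n$. They generate a subgroup $\Gamma$ of finite index in $\Lambda$. In case (2) we may assume $L_1\preceq\dots\preceq L_n$. The groups $\Lambda_{L_i}$ then form a chain of direct summands with $\operatorname{rank}\Lambda_{L_i}\ge i$, so we can take $\Gamma=\Lambda$.

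For each nonzero coordinate $\lambda_{im}$ of $\lambda_i$, let $L_{im}$ be the convex subgroup of $L_m$ that it generates, viewed as a line with unit $|\lambda_{im}|$. Thus $L_{im}\preceq L_i$. Let $\mathcal L$ be the finite set of all the lines $L_i$ and $L_{im}$.

\emph{Claim.} If $L\in\mathcal L$ and $L\preceq L_j$, there is a map $b_{j,L}\colon U\to L$ with $b_{j,L}(x+\lambda_i)=b_{j,L}(x)+\delta_{ij}$ for all $i$.

We use induction on $L$ with respect to the strict part of $\preceq$. Let $S=\{i:L\not\preceq L_i\}$, so that $j\notin S$. Suppose $i\in S$, $m\notin S$ and $\lambda_{im}\ne0$. Both $L$ and $L_{im}$ are $\preceq L_m$, so they are comparable. Since $L\not\preceq L_i$, the line $L_{im}$ is strictly below $L$. In particular $L_{im}$ lies in the kernel of $\rho\colon L_m\to\R$, and $b_{i,L_{im}}$ exists by induction. For $m\notin S$ put
\[
y_m(x)=x_m-\sum_{i\in S,\ \lambda_{im}\ne0}\operatorname{sign}(\lambda_{im})\,b_{i,L_{im}}(x)\ \in L_m.
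\]
This map is invariant under $\Gamma_0=\sum_{i\in S}\Z\lambda_i$, and $\rho y_m(x)=\rho x_m$. Moreover $\rho\Gamma_0$ spans the coordinate subspace indexed by $S$. Choose staircases $\theta_m\colon L_m\to L$ for $m\notin S$. Lemma \ref{function}, applied to $\omega=\sum_{m\notin S}\theta_m(|y_m|)$, proves the claim.

Now $f=(b_{1,L_1},\dots,b_{n,L_n})$ satisfies $f(x+\lambda_i)=f(x)+\e_i$. Since $\lambda_i\in U_{L_i}$, there are periodic maps $\gamma_i\colon L_i\to U$ with $\gamma_i(1)=\lambda_i$. Their sum $g(t)=\sum\gamma_i(t_i)$ satisfies $g(t+\e_i)=g(t)+\lambda_i$.

Extend $\lambda_i\mapsto\e_i$ to an isomorphism of $\Lambda$ onto a lattice $\Lambda'\subseteq\Q^n$, and let $N=[\Lambda:\Gamma]$. The maps $f(Nx)/N$ and $g(Nt)/N$ are equivariant for this isomorphism. By Theorem \ref{flat}, $G$ is homeomorphic to $U/\Lambda'=T/F$, where $T=\prod L_i/\Z$ and $F=\Lambda'/\Z^n$. In case (2), $F$ is trivial, and the uniqueness statement is part of Theorem \ref{flat}.
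\end{proof}

Over a field $G$ is affine and the circles $[0,r)$ are all isomorphic. So we obtain:

\begin{corollary}\label{field}
If $M$ expands a real closed field, then $G$ is definably homeomorphic to the $n$-th power of the circle $[0,1)$, for every $n$.
\end{corollary}

Without a field even the homotopy statement of \cite{BMO} fails. In a pure ordered $\Q$-vector space take $0<r_1\ll s\ll r_2$ in distinct archimedean classes. Let $L_i$ be the line generated by $r_i$, and let $\Lambda$ be generated by $(r_1,s)$ and $(0,r_2)$. Then $\Lambda_{L_1}=0$, so this flat torus is not affine, by Lemma \ref{full}; compare \cite{El}. By Theorem \ref{main} it is not definably homotopy equivalent to a product of circles.

We end by showing that the ordered group cannot be dropped from Theorem \ref{affine}(2) or from the second assertion of Theorem \ref{pure}.

\begin{example}\label{finite}
Let $V$ be the group $\R\times\R$, ordered lexicographically. Let $M$ consist of two copies $V_1<V_2$ of $V$ separated by a point, with their group operations and the identity map between the two copies of $[(0,0),(0,1)]$. It is o-minimal, since its definable sets are piecewise definable in $V$. The lines $L_i\subseteq V_i$ with unit $(1,0)$ are linked.

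For each $\Q$-linear $\eta\colon\R\to\R$, the shear $(x,y)\mapsto(x,y+\eta(x))$ of $V_1$ extends by the identity to an automorphism of $M$. We can choose it to fix any given finite set and to move a point of the unit interval of $L_1$. So $L_1\not\preceq L_2$, and symmetrically $L_2\not\preceq L_1$.

Let $\Lambda=\Z^2+\Z(\frac12,\frac12)\subseteq L_1\times L_2$. The corresponding flat torus is affine by Theorem \ref{affine}(1). If it were homeomorphic to a product of circles, Theorem \ref{flat} would give $\Lambda=\Lambda_{L_1}+\Lambda_{L_2}$. But this sum is $\Z^2$.
\end{example}

\begin{example}\label{notflat}
Let $M$ consist of two copies of the real field separated by a point, with no further structure. In the first copy, let $V$ be the universal cover of $A(\R)^0$, where $A$ is a simple abelian surface over $\R$. In the second copy, let $L$ be a line. Choose a lattice $\Lambda\subseteq V\times L$ with dense projection to $V\cong\R^2$, and put $G=(V\times L)/\Lambda$.

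By density, the least admissible subgroup of $V$ is $V$ itself. If $G$ were definably homotopy equivalent to a flat torus, the proof of Theorem \ref{main} would give a locally definable isomorphism of $V$ with a product of two lines. Then $A(\R)^0$ would contain a one-dimensional semialgebraic local subgroup, whose Zariski closure would be an elliptic curve in $A$. So $G$ is not even definably homotopy equivalent to a flat torus.
\end{example}

\begin{thebibliography}{99}

\bibitem{BB} E. Baro and A. Berarducci, \emph{Topology of definable abelian groups in o-minimal structures}, Bull. London Math. Soc. 44 (2012); arXiv:1102.2494.

\bibitem{Ba} S. Basu, \emph{Combinatorial complexity in o-minimal geometry}, Proc. London Math. Soc. 100 (2010), 405--428.

\bibitem{BMO} A. Berarducci, M. Mamino and M. Otero, \emph{Higher homotopy of groups definable in o-minimal structures}, Israel J. Math. 180 (2010); arXiv:0809.4940.

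\bibitem{BOPP} A. Berarducci, M. Otero, Y. Peterzil and A. Pillay, \emph{A descending chain condition for groups definable in o-minimal structures}, Ann. Pure Appl. Logic 134 (2005), 303--313.

\bibitem{vdD} L. van den Dries, \emph{Tame topology and o-minimal structures}, Cambridge University Press, 1998.

\bibitem{EMPRT} M. Edmundo, M. Mamino, L. Prelli, J. Ramakrishnan and G. Terzo, \emph{On Pillay's conjecture in the general case}, Adv. Math. 310 (2017); arXiv:1507.03531.

\bibitem{El} P. Eleftheriou, \emph{A semi-linear group which is not affine}, Ann. Pure Appl. Logic 156 (2008), 287--289.

\bibitem{EP} P. Eleftheriou and Y. Peterzil, \emph{Definable groups as homomorphic images of semi-linear and field-definable groups}, Selecta Math. 18 (2012); arXiv:1201.5894.

\bibitem{EPR} P. Eleftheriou, Y. Peterzil and J. Ramakrishnan, \emph{Interpretable groups are definable}, J. Math. Log. 14 (2014); arXiv:1110.6581.

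\bibitem{ES} P. Eleftheriou and S. Starchenko, \emph{Groups definable in ordered vector spaces over ordered division rings}, J. Symbolic Logic 72 (2007), 1108--1140.

\bibitem{Jo} J. Johns, \emph{An open mapping theorem for o-minimal structures}, J. Symbolic Logic 66 (2001), 1817--1820.

\bibitem{Mc} E. J. McShane, \emph{Extension of range of functions}, Bull. Amer. Math. Soc. 40 (1934), 837--842.

\bibitem{Pe} Y. Peterzil, \emph{Returning to semi-bounded sets}, J. Symbolic Logic 74 (2009), 597--617.

\bibitem{Pi} A. Pillay, \emph{On groups and fields definable in o-minimal structures}, J. Pure Appl. Algebra 53 (1988), 239--255.

\end{thebibliography}

\end{document}
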